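\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\parskip\medskipamount

\newcommand*{\qf}[1]{\langle #1\rangle}
\newcommand*{\sub}{\underline{s}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[The first Witt index of Pfister multiples]{An elementary proof of O'Shea's bound on the first Witt index of multiples of Pfister forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
A short proof is given of O'Shea's inequality $i_1(\pi\otimes q)\geqs(\dim\pi)i_1(q)$ for anisotropic multiples of a Pfister form $\pi$. It consists of the generic property of the function field of a quadric and one computation in a quadratic extension. Neither the Karpenko--Merkurjev theorem nor any structure theory of Pfister forms is required. Roussey's theorem, an ingredient of the earlier proofs, is obtained as a by-product.
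\end{abstract}

\maketitle

\section{Introduction}

The first Witt index $i_1(q)$ of an anisotropic quadratic form $q$ is the least number of hyperbolic planes that split off when $q$ becomes isotropic over a field extension. O'Shea \cite[Theorem 2.5]{OS1} proved that multiplying $q$ by a Pfister form $\pi$ multiplies this invariant by at least $\dim\pi$, provided that the product is anisotropic. He used this to find gaps among the values that the weak isotropy index of a form takes over field extensions.

His proof combines four theorems. Roussey's theorem \cite[Th\'eor\`eme 6.4.2]{R} shows that, for a suitable subform $q'$ of $q$, the forms $\pi\otimes q'$ and $\pi\otimes q$ become isotropic over the same fields. The theorem of Karpenko and Merkurjev \cite[Theorem 4.1]{KM}, which rests on the study of algebraic cycles on quadrics, then relates their first Witt indices. Finally, $i_1(\pi\otimes q')$ is bounded below by means of a theorem of Wadsworth and Shapiro \cite[Theorem 2]{WS} and Hoffmann's separation theorem \cite[Theorem 1]{H}. The later account \cite[Theorem 2.4]{OS2} has the same three steps, as does the proof in characteristic two by Lorenz and Zemkov\'a \cite[Theorem 3.3]{LZ}.

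In Section 2 we prove O'Shea's bound (Theorem~\ref{main}) without any of these four theorems. The bound is multiplicative in $\pi$, so it suffices to treat $\pi=\qf{1,a}$. An isotropic vector $(x,y)$ of $q\perp aq$ determines a quadratic polynomial $q(x+Ty)$, and adjoining a root makes $q$ isotropic. The point is that every totally isotropic subspace of $q$ over this extension is, when viewed over the smaller field, a totally isotropic subspace of $q\perp aq$ of twice the dimension. The classical ideas behind this argument are credited in Remark~\ref{credit}. In Section 3 we recall how the application to the weak isotropy index follows.

All fields have characteristic different from two, and all forms are regular quadratic forms. The polar form of a form $p$ is $b_p(u,v)=p(u+v)-p(u)-p(v)$. The \emph{Witt index} $i_W(p)$ is the largest dimension of a \emph{totally isotropic} subspace, that is, a subspace on which $p$ vanishes. It is at most $\frac12\dim p$, with equality when $p$ is hyperbolic. A \emph{Pfister form} over $F$ is a product $\qf{1,a_1}\otimes\cdots\otimes\qf{1,a_n}$ with $n\geqs0$ and $a_1,\ldots,a_n\in F^\times$. If $q$ is a form over $F$ with $\dim q\geqs2$, then $F(q)$ is the function field of the affine quadric $q=0$, with the convention that $F(q)=F$ for $q\simeq\qf{1,-1}$. The form $q_{F(q)}$ is isotropic, and the \emph{first Witt index} of an anisotropic form $q$ is $i_1(q)=i_W(q_{F(q)})$. Scaling $q$ changes neither $F(q)$ nor these indices.

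The only further fact that we need about function fields is their standard generic property (see \cite[Proposition 3.1 and Theorem 3.3]{Kn}). We include the usual proof.

\begin{lemma}\label{generic} $($Knebusch$)$ Let $p$ and $q$ be forms over $F$, and let $L/F$ be a field extension such that $q_L$ is isotropic. Then $i_W(p_L)\geqs i_W(p_{F(q)})$.
\end{lemma}

\begin{proof} Anisotropic forms stay anisotropic over purely transcendental extensions \cite[Lemma IX.1.1]{LAM}, so these extensions preserve Witt indices. It therefore suffices to embed $F(q)$ over $F$ in a purely transcendental extension of $L$. If $d=\dim q\geqs3$, then $q_L=X_1X_2+r(X_3,\ldots,X_d)$ in suitable coordinates, and $F(q)\subset L(q)=L(X_2,\ldots,X_d)$. If $d=2$, then $F(q)$ is $F$ or $F(\sqrt{-\det q})(X)$, and it embeds in $L(X)$.
\end{proof}

\section{The first Witt index of multiples of Pfister forms}

We begin with multiples of a binary form. Only the case $p=q$ of the following lemma is needed for O'Shea's bound, but the general case has the same proof.

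\begin{lemma}\label{binary} Let $q$ be a form of dimension at least two over a field $K$, and let $a\in K^\times$ be such that $q\perp aq$ is isotropic. Then there is a field extension $L/K$ such that $q_L$ is isotropic and
\[ i_W(p\perp ap)\geqs 2\,i_W(p_L)\quad\text{for every form $p$ over $K$.} \]
\end{lemma}

\begin{proof} If $q$ is isotropic, take $L=K$. If $-a$ is a square in $K$, then $p\perp ap$ is hyperbolic, of Witt index $\dim p$, and we take $L$ to be an algebraic closure of $K$.

Otherwise, choose $(x,y)\neq(0,0)$ with $q(x)=-aq(y)$. We have $q(y)\neq0$ because $q$ is anisotropic, and $x\notin Ky$ because $-a$ is not a square. Thus $x$ and $y$ are linearly independent, and
\[ q(x+Ty)=q(y)\,(T^2-cT-a)\quad\text{for some }c\in K. \]
Let $\theta$ be a root of this polynomial and put $L=K(\theta)$. The non-zero vector $x+\theta y$ is isotropic for $q_L$. In particular $L\neq K$, so $1,\theta$ is a $K$-basis of $L$.

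Let $p$ be a form on a $K$-vector space $V$. Each vector of $V\otimes_KL$ is uniquely of the form $u+\theta v$ with $u,v\in V$. Since $\theta^2=a+c\theta$, we have
\begin{equation}\label{expand}
p_L(u+\theta v)=\bigl(p(u)+ap(v)\bigr)+\theta\bigl(b_p(u,v)+cp(v)\bigr).
\end{equation}
Hence $p_L(u+\theta v)=0$ implies $p(u)+ap(v)=0$. The $K$-linear bijection $u+\theta v\mapsto(u,v)$ therefore carries a totally isotropic subspace for $p_L$, of dimension $i_W(p_L)$ over $L$, to a totally isotropic subspace for $p\perp ap$, of dimension $2\,i_W(p_L)$ over $K$.
\end{proof}

\begin{theorem}\label{main} $($O'Shea$)$ Let $q$ be a form over $F$ with $\dim q\geqs2$, and let $\pi$ be similar to a Pfister form over $F$. If $\pi\otimes q$ is anisotropic, then
\[ i_1(\pi\otimes q)\geqs(\dim\pi)\,i_1(q). \]
\end{theorem}

\begin{proof} Suppose first that $\pi=\qf{1,a}$. The form $q\perp aq$ is isotropic over $K=F(q\perp aq)$. Let $L/K$ be the extension given by Lemma~\ref{binary} for $q_K$. As $q_L$ is isotropic, Lemmas~\ref{binary} and~\ref{generic} give
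\[ i_1(\qf{1,a}\otimes q)=i_W(q_K\perp aq_K)\geqs2\,i_W(q_L)\geqs2\,i_1(q). \]

In general, we may scale $\pi$ so that $\pi=\qf{1,a_1}\otimes\cdots\otimes\qf{1,a_n}$. Put $q_0=q$ and $q_j=\qf{1,a_j}\otimes q_{j-1}$ for $1\leqs j\leqs n$. Each $q_j$ is anisotropic, being a subform of $q_n\simeq\pi\otimes q$. The first case gives $i_1(q_j)\geqs2\,i_1(q_{j-1})$ for each $j$, so $i_1(\pi\otimes q)\geqs2^n\,i_1(q)$.
\end{proof}

\begin{remark}\label{credit} Both halves of the proof of Lemma~\ref{binary} have classical sources. Passing from an isotropic vector $(x,y)$ of $\qf{1,a}\otimes q$ to the plane spanned by $x$ and $y$ is the idea behind the binary decompositions of Elman and Lam \cite[\S2]{EL}. It also underlies the familiar observation, converse to Knebusch's norm principle, that a non-square quotient of two values of an anisotropic form is a norm from a quadratic extension over which the form is isotropic. Here $-a=N_{L/K}(\theta)$.

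Identity \eqref{expand} is an explicit form of Scharlau's transfer formula $s_*(p_L)\simeq\qf{1,-N_{L/K}(\theta)}\otimes p$, for the functional with $s(1)=1$ and $s(\theta)=0$. The last step of the proof is the usual argument that transfers preserve hyperbolicity, as in Scharlau's norm principle (see \cite[Chapter VII]{LAM}). Treating the binary factors of a Pfister form one at a time is also standard; see, for example, \cite[\S3]{OS2}. Our contribution is the observation that these devices alone prove Theorem~\ref{main}.
\end{remark}

Allowing $p$ to differ from $q$ gives a more general inequality. We make no claim of novelty for its statement; see \cite{LZ} for the counterpart in characteristic two.

\begin{prop}\label{twoforms} Let $p$ and $q$ be forms over $F$ with $\dim q\geqs2$, and let $\pi$ be similar to a Pfister form over $F$. Then
\[ i_W\bigl((\pi\otimes p)_{F(\pi\otimes q)}\bigr)\geqs(\dim\pi)\,i_W(p_{F(q)}). \]
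\end{prop}

\begin{proof} For $\pi=\qf{1,a}$, take $K=F(q\perp aq)$ and let $L/K$ be given by Lemma~\ref{binary} for $q_K$. Together with Lemma~\ref{generic}, this gives $i_W(p_K\perp ap_K)\geqs2\,i_W(p_L)\geqs2\,i_W(p_{F(q)})$. The general case follows by scaling $\pi$ and multiplying both $p$ and $q$ by its binary factors in turn.
\end{proof}

\begin{remark} In particular, if $p$ is isotropic (respectively, hyperbolic) over $F(q)$, then so is $\pi\otimes p$ over $F(\pi\otimes q)$. These are the theorems of Roussey \cite[Th\'eor\`eme 6.4.2]{R} and Fitzgerald \cite[Theorem 3.2]{F}, which we quote from \cite[\S2]{OS2}. According to that account, Roussey's thesis contains several proofs of the isotropy statement. We have not been able to compare them with the one above.
\end{remark}

\section{Gaps in the values of the weak isotropy index}

Write $m\times q$ for the orthogonal sum of $m$ copies of $q$. The \emph{$q$-sublevel} $\sub_q(K)$ of an extension $K/F$ is the infimum of the integers $m\geqs0$ such that $(m+1)\times q_K$ is isotropic. It is one less than the weak isotropy index of $q_K$. O'Shea's restriction on its values \cite[Theorem 4.12]{OS1} now has an elementary proof as well. We recall his deduction of it from Theorem~\ref{main}.

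\begin{cor} $($O'Shea$)$ Let $q$ be an anisotropic form over $F$ with $\dim q\geqs2$, and let $n\geqs0$ be an integer with $2^n\leqs\sub_q(F)$. Then no field extension $K/F$ satisfies
\[ 2^n-\frac{2^n\,i_1(q)}{\dim q}<\sub_q(K)<2^n. \]
\end{cor}

\begin{proof} Suppose that $m=\sub_q(K)$ lies in this interval. The form $2^n\times q\simeq\qf{1,1}^{\otimes n}\otimes q$ is anisotropic over $F$ and isotropic over $K$. By Lemma~\ref{generic} and Theorem~\ref{main}, it has a totally isotropic subspace $W$ of dimension $2^n\,i_1(q)$ over $K$. The space underlying the subform $m\times q_K$ has codimension $(2^n-m)\dim q<\dim W$, so it meets $W$ non-trivially. Thus $m\times q_K$ is isotropic, contrary to the definition of $m$.
\end{proof}

\end{document}
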